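\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\IB}{\mathcal{I}(\BB)}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\ES}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{Undecidable Fragments of the Theories of Ideal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
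\maketitle

\section*{Preface}

The lattice $\IB$ of computably enumerable (c.e.) ideals of a c.e.\
boolean algebra $\BB$ appears in several guises, for instance as a
lattice of axiomatizable theories and, dually, as a lattice of $\Pi^0_1$
classes. The Main Theorem of Nies \cite[5.2.1]{Hab} states that $\Th(\IB)$
is hereditarily undecidable when $\BB$ is effectively dense. Later, Nies
\cite{N00} interpreted true arithmetic in this theory, which determines
its degree. Cenzer and Nies \cite{CN} interpreted arithmetic when $\BB$ is
computable and $\IB$ is not a boolean algebra. In the other direction,
Lawton \cite{Law} decided the $\Pi_2$-theory of the lattice of all
$\Pi^0_1$ classes.

We ask how many quantifier alternations the undecidability requires. As
far as we know, no bound has been stated for the lattices $\IB$. For the
lattice $\EE$ of c.e.\ sets the question is an old one (see Lempp and Nies
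\cite{LN}). For its quotient $\EE^*$ modulo finite sets, Lachlan
\cite{Lach} decided the $\Pi_2$-theory, and the lowest fragment known to
us to be undecidable is the $\Pi_6$-theory \cite[4.6.1]{Hab}.

We will show that the $\Pi_5$-theory of $\IB$ is hereditarily undecidable
for every effectively dense $\BB$. If equality in $\BB$ is low$_2$, then
so is the $\Pi_4$-theory. The second bound is optimal, since we also prove
that the $\Pi_3$-theory of an ideal lattice is never hereditarily
undecidable. Thus, for the lattice of $\Pi^0_1$ classes, $\Pi_4$ is exactly
the first hereditarily undecidable $\Pi_n$-fragment. The same coding lowers
the bound for $\EE^*$ from $\Pi_6$ to $\Pi_5$.

Two questions are not settled here. We do not know whether $\Pi_4$ can be
reached for \emph{all} effectively dense algebras, for instance for the
Lindenbaum algebra of Peano arithmetic. Also, our lower bound concerns
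hereditary undecidability, and it leaves open whether the $\Pi_3$-theory of
a particular ideal lattice is decidable.

\section{Lattices and fragments}

\subsection{Ideal lattices}

All lattices are distributive and are structures for the language
$\{\wedge,\vee,0,1\}$. An element $x$ is a \emph{split} of $u$ if
$x\wedge x'=0$ and $x\vee x'=u$ for some, necessarily unique, $x'$. The
splits of $u$ form a boolean algebra $\Sp(u)$.

Let $\DD$ be the computable boolean algebra of clopen subsets of
$2^\omega$. A \emph{c.e.\ boolean algebra} is a quotient $\BB=\DD/H$ by a
proper c.e.\ ideal. It is \emph{effectively dense} if there is a computable
$F:\DD\to\DD$ such that, in $\BB$, always $F(x)\le x$, and $0<F(x)<x$ when
$x\ne0$. We call $\BB$ \emph{low$_2$} if $H''\equiv_T\ES''$. Quotients of
$\BB$ are always taken by c.e.\ ideals. For $\Sigma^0_k$-boolean algebras,
all these notions are relativized to $\ES^{(k-1)}$, and $\IB$ is the
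lattice of $\Sigma^0_k$-ideals. Our proofs relativize, so we write them for
$k=1$. Standard facts of computability theory are in Soare \cite{Soare}.

\subsection{Hereditary undecidability}

The $\Pi_n$-theory of $L$ is \emph{hereditarily undecidable} (h.u.) if no
decidable subset of it contains all the logically valid $\Pi_n$-sentences.
This implies that $\Th(L)$ is h.u.

We say that finite graphs are \emph{$\Sigma_s$-coded} in $L$ if there are
$\Sigma_s$-formulas $\delta(x;\bar p)$, $\varepsilon^+(x,y;\bar p)$,
$\varepsilon^-(x,y;\bar p)$ with the following property. For each finite
graph there are parameters $\bar p$, and a map from the set defined by
$\delta$ onto the vertices, under which $\varepsilon^+$ corresponds to
adjacency and $\varepsilon^-$ to non-adjacency.

\begin{fact}[{\cite{N96}, \cite[Section 2.3]{Hab}}]\label{transfer}
If finite graphs are $\Sigma_s$-coded in $L$, then the $\Pi_{s+2}$-theory
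of $L$ is h.u.
\end{fact}

This is Nies's Transfer Lemma applied to Lavrov's theorem that the
$\Sigma_2$-theory of finite graphs, without equality, is h.u.

\subsection{The results}

\begin{main}\label{main}
Let $\BB$ be a $\Sigma^0_k$-boolean algebra.
\begin{enumerate}
\item[(i)] If $\BB$ is effectively dense, the $\Pi_5$-theory of $\IB$ is h.u.
\item[(ii)] If $\BB$ has an effectively dense low$_2$ quotient, the
$\Pi_4$-theory of $\IB$ is h.u.
\item[(iii)] For every $\BB$, the $\Pi_3$-theory of $\IB$ is not h.u.
\end{enumerate}
\end{main}

Part (i) applies to the lattice of c.e.\ extensions of any consistent c.e.\
theory containing Robinson arithmetic \cite[5.1.1]{Hab}. Part (ii) applies
to every $\BB$ with a computable dense quotient. Taking $\BB=\DD$ and
dualizing gives the result on $\Pi^0_1$ classes.

\begin{theorem}\label{Estar}
The $\Pi_5$-theory of $\EE^*$ is h.u.
\end{theorem}

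\section{Coding finite graphs by arrays}

The proof in \cite{Hab} passes through a copy of the lattice of
$\Sigma^0_3$ sets. We code graphs directly. Picture infinitely many rows
and $m$ columns, with the columns as vertices and each edge recorded on
infinitely many rows. This picture comes from \cite[Section 4.4]{Hab},
where it is traced to Rabin's coding in boolean pairs. Here a single
formula will define both the vertices and the edges, and the ideals enter
it economically. We identify $m$ with $\{0,\dots,m-1\}$.

\begin{definition}\rm
Let $u\in L$ and $m\ge2$. An \emph{$m$-array} on $u$ consists of ideals
$\Ng_{n,i}$ of $\Sp(u)$ ($n\in\NN$, $i<m$) and a set $\TT\sub\Sp(u)$ of
\emph{tests}, closed under joins and differences, with these properties.
\begin{enumerate}
\item[(A1)] For each test $d$ there is a finite set $\rho(d)$ such that,
for all $n$ and $i$, $d\notin\Ng_{n,i}\Leftrightarrow n\in\rho(d)$.
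\item[(A2)] For each $n$ there is a test $t_n$ such that $\rho(t_n)=\{n\}$
and $t_n'\in\Ng_{n,i}$ for all $i$.
\item[(A3)] For each $x\in\Sp(u)$ there is $h(x)\sub m$ such that, for
almost all $n$, we have $x'\in\Ng_{n,i}$ for $i\in h(x)$ and
$x\in\Ng_{n,i}$ for $i\notin h(x)$. Every singleton is a value of $h$.
\end{enumerate}
For $\Omega\sub\NN\times m$ let $\Ng_\Omega=\bigcap_{(n,i)\in\Omega}\Ng_{n,i}$.

We say that $L$ \emph{has $\Sigma_r$ arrays} if there are three
$\Sigma_r$-formulas such that, for each $m\ge2$, some $m$-array is
described by them as follows. With suitable parameters, the first defines
$\TT$, and the second holds of a test $d$ iff $\rho(d)\ne\ES$. For each
computable $\Omega$ there are parameters with which the third holds of a
split $z$ below a test iff $z\in\Ng_\Omega$.
\end{definition}

The ideals $\Ng_{n,i}$ are proper by (A1) and (A2). Hence $h(x)$ is unique,
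and $h(x')=m-h(x)$.

\begin{lemma}\label{coding}
If $L$ has $\Sigma_r$ arrays, $r\ge1$, then finite graphs are
$\Sigma_{r+1}$-coded in $L$.
\end{lemma}

\pf Let $E$ be a graph on $m$, and take an $m$-array. We may assume
$m\ge2$, since a vertex can be doubled. Given $R\sub m\times m$, let
$(\alpha_n,\beta_n)_{n\in\NN}$ run periodically through the pair of sets
$(m,m)$ and the pairs $(\{i\},\{j\})$ with $(i,j)\in R$. Put
$\Omega_0=\{(n,i):i\in\alpha_n\}$ and $\Omega_1=\{(n,i):i\in\beta_n\}$.
Let $\theta_R(x,y)$ be the $\Pi_{r+1}$-formula
\[
\forall c\in\TT\ \exists d\in\TT\
[\,d\wedge c=0\ \&\ \rho(d)\ne\ES\ \&\ d\wedge x\in\Ng_{\Omega_0}\ \&\
d\wedge y\in\Ng_{\Omega_1}].
\]
Only its parameters depend on $m$ and $R$. We claim that, for splits $x,y$,
\begin{equation}\label{theta}
\theta_R(x,y)\ \Leftrightarrow\
\exists n\ [\,\alpha_n\cap h(x)=\beta_n\cap h(y)=\ES\,].
\end{equation}
Choose $N$ so that (A3) holds for $x$ and $y$ at all $n>N$.

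``$\Rightarrow$'' Take a witness $d$ for $c=t_0\vee\dots\vee t_N$, and let
$n\in\rho(d)$. By (A2), $n>N$. If $i\in\alpha_n\cap h(x)$, then both
$d\wedge x$ and $x'$ lie in $\Ng_{n,i}$. So $d$ does too, contrary to (A1).
The same argument applies to $\beta_n$ and $y$.

``$\Leftarrow$'' Given $c$, periodicity provides a witness $n>N$ outside
$\rho(c)$. Let $d=t_n\wedge c'$. Then $\rho(d)=\{n\}$, so $d$ lies in the
ideals of all other rows. In row $n$ we have $x\in\Ng_{n,i}$ for
$i\in\alpha_n$, and $y\in\Ng_{n,i}$ for $i\in\beta_n$. This proves
(\ref{theta}).

By (\ref{theta}), $\theta_\ES(x,x)$ holds iff $h(x)=\ES$, and
$\theta_{\ne}(x',x')$ holds iff $|h(x)|\ge2$. If $h(x)=\{i\}$ and
$h(y)=\{j\}$, then $\theta_R(x',y')$ holds iff $(i,j)\in R$. So we can use
\begin{align*}
\delta(x)&\ \equiv\ x\in\Sp(u)\ \&\ \neg\theta_\ES(x,x)\ \&\
\neg\theta_{\ne}(x',x'),\\
\varepsilon^+(x,y)&\ \equiv\ \neg\theta_{(m\times m)-E}(x',y'),\\
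\varepsilon^-(x,y)&\ \equiv\ \neg\theta_E(x',y').
\end{align*}
Introducing $x',y'$ by existential quantifiers, we obtain
$\Sigma_{r+1}$-formulas. \eop

\section{Arrays in ideal lattices}

In this section $\BB=\DD/H$ is effectively dense via $F$. Let
$X=2^\omega-\bigcup H$, a nonempty $\Pi^0_1$ class. We identify $\BB$ with
the clopen subsets of $X$, and $\IB$ with the c.e.\ open subsets of $X$.
The clopen sets are then the complemented elements. Let $W_e$ be the $e$-th
c.e.\ open set and $W_{e,s}$ its clopen approximation at stage $s$. By
compactness, the relation ``$b\sub W_e$'' is c.e.\ for clopen $b$.

\subsection{An open map onto Cantor space}

\begin{lemma}\label{open}
There are a computable map $q:X\to2^\omega$, a closed set $Y\sub X$ with
$q(Y)=2^\omega$, and an oracle $G$ with $G''\equiv_T\ES''$, such that
$q(b\cap Y)$ is clopen for each clopen $b$ and can be computed from $b$
using $G$. If $\BB$ is low$_2$, we can take $Y=X$.
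\end{lemma}

\pf Let $\DD_i$ be generated by the first $i$ elements of $\DD$.
Recursively, let $g_i$ be the join of the elements $F(a)$, where $a$ ranges
over the atoms of the subalgebra of $\DD$ generated by $\DD_i$ and
$g_0,\dots,g_{i-1}$. In $\BB$, the element $g_i$ properly splits each of
these atoms which is nonzero. Put $q(x)(i)=1$ iff $x\in g_i$. By induction
and compactness,
\begin{equation}\label{O}
\text{if $b\in\DD_{|\sigma|}$ meets $q^{-1}[\sigma]$, then
$[\sigma]\sub q(b\cap X)$.}
\end{equation}
Thus $q$ is onto, and $q(b\cap X)$ is a clopen set computable from $H$. If
$\BB$ is low$_2$, take $Y=X$ and $G=H$.

In general, consider the families $(a_\sigma)_{\sigma\in2^{<\omega}}$ such
that $a_\sigma$ is an atom of $\DD_{|\sigma|}$ meeting $q^{-1}[\sigma]$,
and $a_{\sigma0},a_{\sigma1}\le a_\sigma$. They form a computably bounded
$\Pi^0_1$ class. By (\ref{O}) such a family can be chosen level by level,
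so the class is nonempty. The Low Basis Theorem of Jockusch and Soare
\cite{JS} gives a low member $G$.

Let $s(y)$ be the unique point in $\bigcap_i a_{y\restriction i}$. By
compactness, $s(y)\in X$ and $q(s(y))=y$. The map $s$ is continuous, so its
range $Y$ is closed. For $b\in\DD_i$, the set $q(b\cap Y)=s^{-1}(b)$ is the
union of the $[\sigma]$ with $|\sigma|=i$ and $a_\sigma\le b$. \eop

Fix $m\ge2$. Identify the range of $q$ with $2^\omega\times2^\omega$, and
for $A\sub2^\omega$ write $A^+=q^{-1}(A\times2^\omega)$. For $i<m$ and
$j,k\in\NN$, let
\begin{gather*}
U=X-\{0^\omega\}^+,\qquad P=Y\cap\{0^\omega\}^+,\qquad
S_i=\bigcup_k\,[0^k10^i1]^+,\\
C_{k,i}=Y\cap\{0^k10^i10^\omega\}^+,\qquad
T_j=\bigcup_{k\le j,\ i<m}[0^k10^i10^j1]^+.
\end{gather*}
The $S_i$ are pairwise disjoint splits of $U$, and the $T_j$ are pairwise
disjoint clopen subsets of $U$. For clopen $b$, the openness of
$q(b\cap Y)$ gives three facts.
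\begin{enumerate}
\item[(F1)] If $b$ meets $P$, then for each $i$ it meets $C_{k,i}$ for
almost all $k$.
\item[(F2)] If $b$ meets $P$, it is the disjoint union of two clopen sets
which meet $P$. (Use the second coordinate.)
\item[(F3)] If $b$ meets some $C_{k,i}$, it meets almost all $T_j$.
\end{enumerate}

Call a split of $U$ \emph{small} if it meets only finitely many $C_{k,i}$.
The small splits form an ideal, which contains all clopen subsets of $U$.
By (F1) and compactness, for clopen $c$,
\begin{equation}\label{small}
c\cap U\text{ is small}\ \Leftrightarrow\ c\cap P=\ES.
\end{equation}
By Lemma \ref{open}, $G$ decides whether a clopen set meets $P$ or
$C_{k,i}$. Hence smallness is a $\Sigma^0_2(G)$ property of an index for a
split.

\subsection{A definability lemma}

The next lemma is modelled on Nies's definability lemma for
$\Sigma^0_3$-ideals of $\BB$ \cite[Section 5.2]{Hab} and on the first step
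of Harrington's lemma for $\EE$ \cite[Section 4.2]{Hab}. We need it for
$\Sp(U)$ in place of $\BB$, and with a $\Sigma_1$-formula.

\begin{lemma}\label{def}
Let $\JJ$ be an ideal of $\Sp(U)$ which contains the small splits and has a
$\Sigma^0_3$ index set. There are $I_0,I_1\in\IB$ such that, for
$Z\in\Sp(U)$,
\[
Z\in\JJ\ \Leftrightarrow\
Z\cap I_0\sub I_1\cup a\ \text{ for some clopen }a\sub U.
\]
\end{lemma}

\pf Choose uniformly c.e.\ sets $E_{e,w}$ such that $W_e\in\JJ$ iff some
$E_{e,w}$ is infinite. Let $(U_s)$ be a clopen approximation to $U$. The set
$\bigcup_{s<|E_{e,w}|}(W_{e,s}\cap U_s)$ equals $W_e$ if $E_{e,w}$ is
infinite, and is a clopen subset of $U$ otherwise. In both cases it lies in
$\JJ$. Taking finite unions, we obtain a uniformly c.e.\ sequence
$V_0\sub V_1\sub\cdots$ in $\JJ$ such that each member of $\JJ$ is contained
in some $V_l$.

Let $j\mapsto l(j)$ and $l\mapsto e(l)$ be computable maps which take each
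value infinitely often. Put
\[
a_j=T_j\cap W_{e(l(j)),j}.
\]
Recursively, declare $j$ \emph{used} if, for each used $j'<j$ with
$l(j')=l(j)$, the inclusion $a_{j'}\sub V_{l(j)}$ has been verified within
$j$ steps. Let
\[
I_0=\bigcup_{j\text{ used}}a_j,\qquad
I_1=\bigcup_{j\text{ used}}(a_j\cap V_{l(j)}).
\]
Since the $a_j$ are disjoint, $I_0-I_1$ is the union of the sets
$a_j-V_{l(j)}$ with $j$ used. For each value of $l(j)$, at most one of these
sets is nonempty.

``$\Rightarrow$'' Suppose $Z\sub V_l$. Then $Z$ can meet $a_j-V_{l(j)}$ only
if $l(j)<l$. So $Z\cap(I_0-I_1)$ is covered by finitely many $a_j$.

``$\Leftarrow$'' Suppose $Z=W_e\notin\JJ$, and let $a\sub U$ be clopen.
Choose $l$ with $e(l)=e$ and $a\sub V_l$. The split $Z-V_l$ is not in $\JJ$,
so it is not small. Hence it contains a clopen set $b$ which meets some
$C_{k,i}$. By (F3), for almost all $j$ with $l(j)=l$ the set $a_j$ meets
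$b$, and therefore $a_j\not\sub V_l$. If every used $j$ with $l(j)=l$
satisfied $a_j\sub V_l$, infinitely many such $j$ would be used, which is
impossible. So for some used $j$ with $l(j)=l$, the set $a_j-V_l$ is a
nonempty subset of $(Z\cap I_0)-(I_1\cup a)$. \eop

\subsection{Building the array}

\begin{lemma}\label{arrays}
$\IB$ has $\Sigma_2$ arrays. If $\BB$ is low$_2$, then $\IB$ has $\Sigma_1$
arrays.
\end{lemma}

\pf Let $Q$ be a clopen set meeting $P$. Call a split $K$ of $U$ \emph{dense
in $Q$} if $K\cap b$ is not small for any clopen $b\sub Q$ meeting $P$. This
property passes to smaller $Q$. It is $\Pi^0_2(G)$, so $\ES''$ decides it.

Suppose $K$ is dense in $Q$ and $Z$ is a split. If $K\cap Z$ is not dense in
$Q$, then $\ES''$ finds a clopen $b\sub Q$ meeting $P$ such that
$K\cap Z\cap b$ is small. In that case $K-Z$ is dense in $b$.

Let $(Z_n)$ be a $\ES''$-computable list of all splits of $U$, given with
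their complements. Using $\ES''$, we define clopen sets $Q_n$ meeting $P$,
and splits $K_{n,i}$ dense in $Q_n$. By (F1) we can start with $Q_0=X$ and
$K_{0,i}=S_i$. At step $n$, apply the preceding paragraph for
$i=0,\dots,m-1$ in turn. This gives a clopen $Q\sub Q_n$ meeting $P$ and
splits
\[
K_{n+1,i}\in\{K_{n,i}\cap Z_n,\ K_{n,i}-Z_n\}
\]
which are all dense in $Q$. By (F2), choose $Q_{n+1}\sub Q$ such that both
$Q_{n+1}$ and $Q-Q_{n+1}$ meet $P$. Then $R_n=Q_n-Q_{n+1}$ meets $P$. Define
\begin{align*}
\Ng_{n,i}&=\{Z\in\Sp(U): Z\cap K_{n,i}\cap R_n\text{ is small}\},\\
\TT&=\{c\cap U: c\text{ is clopen and }c\cap Q_n\cap P=\ES\text{ for some }n\}.
\end{align*}

We verify that this is an $m$-array on $U$. Clearly $\TT$ is closed under
joins and differences. For a test $d=c\cap U$, let $\rho(d)$ be the finite
set of $n$ such that $c\cap R_n$ meets $P$. Then (A1) follows from density
and (\ref{small}). For (A2), take $t_n=R_n\cap U$. For (A3), let $h(Z_e)$ be
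the set of $i$ with $K_{e+1,i}\sub Z_e$. For all $n>e$, the set $K_{n,i}$
is contained in $Z_e$ if $i\in h(Z_e)$, and is disjoint from $Z_e$
otherwise. Moreover $h(S_i)=\{i\}$.

It remains to check definability. For computable $\Omega$, let $\JJ_\Omega$
consist of the $Z\in\Ng_\Omega$ such that $Z\cap Q_n$ is small for some $n$.
Given such an $n$, membership in $\Ng_\Omega$ depends only on the rows below
$n$, and can be decided by $\ES''$. So $\JJ_\Omega$ is an ideal with a
$\Sigma^0_3$ index set, and it contains the small splits. By Lemma
\ref{def}, it is defined by a fixed $\Sigma_1$-formula with parameters. By
(\ref{small}), it agrees with $\Ng_\Omega$ below each test. Also, $d\in\TT$
iff $d\in\JJ_\ES$ and $d=c\cap U$ for some complemented $c$. This is a
$\Sigma_1$ condition.

Finally, for a test $d$,
\[
\rho(d)\ne\ES\ \Leftrightarrow\ d\notin\JJ_{\NN\times m},
\]
which is a $\Pi_1$ condition. So we have $\Sigma_2$ arrays.

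If $\BB$ is low$_2$, take $Y=X$, so that $P=X-U$. If $d=c\cap U$ is a test,
then $c\cap P$ is covered by the sets $R_n$. Hence $\rho(d)\ne\ES$ iff
$d=c\cap U$ for some complemented $c\not\sub U$. This is a $\Sigma_1$
condition. \eop

\noindent{\it Proof of Theorem \ref{main} (i) and (ii).} By Lemmas
\ref{arrays} and \ref{coding}, finite graphs are $\Sigma_3$-coded in $\IB$
when $\BB$ is effectively dense. If $\BB/I$ is effectively dense and
low$_2$, they are $\Sigma_2$-coded in $\mathcal I(\BB/I)$. This lattice is
the interval $[I,1]$ of $\IB$, so with $I$ as a further parameter they are
$\Sigma_2$-coded in $\IB$. Now apply Fact \ref{transfer}. \eop

\section{A decidable part of the $\Pi_3$-theory}

A lattice is \emph{separated} if it satisfies the reduction principle
\[
\forall a,b\ \exists a_0\le a\ \exists b_0\le b\
[\,a_0\wedge b_0=0\ \&\ a_0\vee b_0=a\vee b\,].
\]
Each $\IB$ is separated, since the union of two c.e.\ open sets can be
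enumerated as a disjoint sequence of clopen sets, each lying in one of the
two. Each $\IB$ also satisfies the $\Pi_2$-sentence
\begin{equation}\label{C}
\forall a,b\ [\,a\not\le b\ \Rightarrow\
\exists c\ (c\text{ is complemented}\ \&\ c\le a\ \&\ c\not\le b)\,].
\end{equation}
So part (iii) of the Main Theorem follows from the next result, which
applies to $\EE$ as well.

\begin{theorem}\label{dec}
The set of $\Pi_3$-sentences true in all separated lattices satisfying
{\rm(\ref{C})} is decidable.
\end{theorem}

Lachlan proved that the finite separated lattices have a decidable theory,
and Gurevich proved that the class of all separated lattices does not (see
\cite{Gur} for both). Nies \cite[Section 4.6]{Hab} used the finite case to
exclude $\Sigma_1$-codings of graphs in $\EE^*$. To exclude hereditary
undecidability by any method, we must also handle sentences which have only
infinite models.

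\subsection{Forests}

A \emph{forest} is a finite partial order in which the elements below any
point form a chain. A \emph{tree} is a forest with a least element, its
root. The upward closed subsets of a forest $T$ form a lattice $\Up(T)$. It
is separated, since each minimal point of $a\cup b$, with everything above
it, can be assigned to $a$ or to $b$. By Birkhoff duality, the embeddings
$\Up(T)\to\Up(T')$ are the maps $f^{-1}$ for order preserving surjections
$f:T'\to T$.

\begin{lemma}[Lachlan \cite{Lach}]\label{finite}
Each finite subset of a separated lattice lies in a sublattice isomorphic to
some $\Up(T)$.
\end{lemma}

\pf Let $L_0$ be a finite set which contains $0$ and is closed under
$\wedge,\vee$. By induction on $|L_0|$, we extend it to a copy of some
$\Up(T)$ with the same least element and the same greatest element $u$. Let
$j_1,\dots,j_r$ be the maximal join irreducibles of $L_0$, with lower covers
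$j_i^-$. By reduction, $u$ is a disjoint join of elements $u_i\le j_i$. For
$a\in L_0$, the element $a\wedge u_i$ either equals $u_i$ or lies in the
smaller lattice $\{b\wedge u_i:b\in L_0,\ b\le j_i^-\}$. Extend this lattice
by induction, and adjoin $u_i$ if it is missing, which adds a root to the
forest. The product over $i$ of the resulting lattices is as required. \eop

Fix a tuple $\bar p$ of variables. From now on each forest $T$ comes with
values for $\bar p$ in $\Up(T)$. The \emph{label} of a point is the set of
$j$ such that it belongs to $p_j$. A \emph{morphism} is a map preserving
order and labels.

A tree is \emph{reduced} if no point has the same label as its parent, and no
two children of a point carry isomorphic subtrees. Labels increase strictly
along a branch of such a tree. So there are only finitely many reduced trees
$\tau_1,\dots,\tau_r$, and we can compute them. Every tree retracts, by a
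morphism, onto a reduced tree which is a suborder containing the root. To
see this, repeatedly send a point to its equally labelled parent, or fold
one of two isomorphic sibling subtrees onto the other.

For $v\in\NN^r$, let $\Phi_v$ be the forest consisting of $v_i$ copies of
each $\tau_i$. For a lattice $M$ with values for $\bar p$, let $V(M)$ be the
set of $v$ such that $(\Up(\Phi_v),\bar p)$ embeds in $(M,\bar p)$.

\begin{lemma}\label{cover}
Suppose $M$ is separated and satisfies {\rm(\ref{C})}, and
$(\Up(T),\bar p)$ embeds in $(M,\bar p)$. Then there is a surjective
morphism $\Phi_w\to T$ with $w\in V(M)$.
\end{lemma}

\pf View $\Up(T)$ as a sublattice of $M$. For $t\in T$, apply (\ref{C}) to
$a=\{s:s\ge t\}$ and $b=\{s:s>t\}$ to obtain $c_t$. By Lemma \ref{finite},
some sublattice $\Up(T')$ contains $\Up(T)$, all $c_t$, and their
complements. Let $f:T'\to T$ be the corresponding surjection. The set $c_t$
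is a union of components of $T'$. It contains a preimage of $t$, and $f$
maps it into $\{s:s\ge t\}$. So the root below that preimage is also mapped
to $t$.

Retract each component of $T'$ onto a reduced tree. The result is a suborder
$\Phi_w$ of $T'$ containing all the roots. The retraction is surjective, so
$w\in V(M)$. The restriction of $f$ to $\Phi_w$ is onto $T$. \eop

\subsection{The decision procedure}

We prove Theorem \ref{dec} by deciding whether a $\Sigma_3$-sentence has a
separated model satisfying (\ref{C}). Conjoin (\ref{C}) to the sentence, and
write the result as
\[
\psi\ \equiv\ \exists\bar p\ \forall\bar x\ \exists\bar y\
\varphi(\bar p,\bar x,\bar y),
\]
with $\varphi$ quantifier free. By the completeness theorem, the sentences
$\psi$ without a separated model can be enumerated. It suffices to enumerate
the others.

Call a nonempty set $V\sub\NN^r$ \emph{closed} if, for all $v\in V$ and
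$\bar x$ in $\Up(\Phi_v)$, there are $w\in V$, a surjective morphism
$f:\Phi_w\to\Phi_v$, and $\bar y$ in $\Up(\Phi_w)$ such that
\[
\Up(\Phi_w)\models\varphi(\bar p,f^{-1}\bar x,\bar y).
\]

\begin{claim}
The sentence $\psi$ has a separated model iff some closed set is definable
in Presburger arithmetic.
\end{claim}

\pf Let $V$ be closed. Build a chain of embeddings
$\Up(\Phi_{v^0})\to\Up(\Phi_{v^1})\to\cdots$, with all $v^s\in V$, in which
each tuple $\bar x$ that appears eventually receives a witness $\bar y$. The
union is separated and satisfies $\psi$.

Conversely, let $M$ be separated and satisfy $\psi$ via $\bar p$. By Lemmas
\ref{finite} and \ref{cover}, $V(M)$ is nonempty. Given $v\in V(M)$ and
$\bar x$, embed $\Up(\Phi_v)$ in $M$ and choose a witness $\bar y$ there.
Take a sublattice $\Up(T)$ containing both $\Up(\Phi_v)$ and $\bar y$. Lemma
\ref{cover} gives surjective morphisms $\Phi_w\to T\to\Phi_v$ with
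$w\in V(M)$. Pulling $\bar y$ back to $\Phi_w$ shows that $V(M)$ is closed.

If $w\in V(M)$, and $v\le w$ has the same nonzero coordinates, then
$v\in V(M)$, because surplus components can be folded onto others. By
Dickson's Lemma, among the vectors with a given set of nonzero coordinates,
membership in $V(M)$ is therefore determined by finitely many minimal
nonmembers. So $V(M)$ is Presburger definable. \eop

\begin{claim}
It is decidable whether a given Presburger formula defines a closed set.
\end{claim}

\pf Let $N$ bound the sizes of the $\tau_i$. A \emph{marked tree} is a
reduced tree $\tau$ with values for $\bar x$ in $\Up(\tau)$. A \emph{piece}
over it consists of a reduced tree $\tau'$, a morphism $\tau'\to\tau$, and
values for $\bar y$ in $\Up(\tau')$. A \emph{cover} is a list of at most $N$
pieces over the same marked tree whose morphisms are jointly onto. Up to
isomorphism, each of these kinds of object forms a finite computable list.

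A pair $(\Phi_v,\bar x)$ is described by the number of its components of each
marked type. Given $w$, $f$ and $\bar y$, each component of $\Phi_w$ is
mapped into one component of $\Phi_v$, and so is a piece. If $f$ is onto,
we can select a cover of each component of $\Phi_v$. Call the remaining
pieces \emph{spare}.

Conversely, prescribed numbers of covers and spare pieces of each type arise
from some triple $(w,f,\bar y)$ with $f$ onto iff two conditions hold:
\begin{itemize}
\item the covers of each marked type are as numerous as the components of
that type;
\item spare pieces lie only over marked types which occur.
\end{itemize}
The vector $w$ is a linear function of these numbers. The truth of
$\varphi$ depends only on which patterns of membership in
$(\bar p,f^{-1}\bar x,\bar y)$ are realized by points of $\Phi_w$, and hence
only on which types of pieces occur. Thus closedness is expressed,
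effectively, by a sentence of Presburger arithmetic, which is a decidable
theory. \eop

By the two claims, a search through all Presburger formulas enumerates the
sentences $\psi$ with a separated model. This proves Theorem \ref{dec} and
completes the proof of the Main Theorem. \eop

\section{C.e.\ sets modulo finite sets}

For Theorem \ref{Estar} we replace Lemma \ref{def} by the case $n=2$ of
Harrington's ideal definability lemma.

\begin{fact}[{\cite{HN}, \cite[Section 4.2]{Hab}}]\label{Harr}
Let $A$ be a noncomputable c.e.\ set. Let $\JJ$ be an ideal of $\Sp(A)$ which
contains the computable subsets of $A$ and has a $\Sigma^0_5$ index set.
There are c.e.\ sets $C,D$ such that, for $Z\in\Sp(A)$,
\[
Z\in\JJ\ \Leftrightarrow\
\exists R\sub A\ \forall S\sub A-R\ [\,Z\cap S\cap C\sub^*D\,],
\]
where $R,S$ range over computable sets.
\end{fact}

In $\EE^*$ the right hand side is a $\Sigma_2$-formula, since the computable
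sets are the complemented ones.

\medskip
\noindent{\it Proof of Theorem \ref{Estar}.} By Lemma \ref{coding} and Fact
\ref{transfer}, it suffices to show that $\EE^*$ has $\Sigma_2$ arrays. Let
$M$ be a maximal set. By Friedberg's splitting theorem, $M$ is the disjoint
union of noncomputable c.e.\ sets $M_0,\dots,M_{m-1}$. Identify $\NN$ with
$\NN\times\NN$, and put $A=\NN\times M$ and $H_k=\{k\}\times\NN$. Let $(Z_e)$
be a $\ES''$-computable list of the splits of $A$, with their complements.

For each $k$ and $i<m$, start with the split $\{k\}\times M_i$. At step $e$,
intersect the current split with $Z_e$ if the result is noncomputable, and
with $A-Z_e$ otherwise. This descending sequence of noncomputable splits
generates an ultrafilter $\mathcal U_{k,i}$ of $\Sp(A)$. It has no computable
member, because a split of $A$ contained in a computable subset of $A$ is
computable. The relation $Z_e\in\mathcal U_{k,i}$ is computable in $\ES'''$.

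For computable $B$, maximality of $M$ implies that $B$ or its complement has
finite intersection with $H_k-A$. That set has computable intersection with
$H_k\cap A$. Therefore
\begin{equation}\label{row}
B\cap A\in\mathcal U_{k,i}\ \Leftrightarrow\
B\cap(H_k-A)\text{ is infinite}\ \Leftrightarrow\
B\cap A\cap H_k\text{ is noncomputable}.
\end{equation}

Let $k_0<k_1<\cdots$ list the complement of a set which is maximal relative
to $\ES'''$. This sequence is computable in $\ES^{(4)}$, and for all $e,i$
the truth value of $Z_e\in\mathcal U_{k_n,i}$ is eventually constant in $n$.
Let $\Ng_{n,i}=\Sp(A)-\mathcal U_{k_n,i}$. Then (A3) holds, with
$h(\NN\times M_i)=\{i\}$.

For computable $\Omega$, let $\JJ_\Omega$ consist of the $Z\in\Ng_\Omega$
such that
\[
Z\sub H_{k_0}\cup\dots\cup H_{k_n}\cup R
\quad\text{for some $n$ and some computable }R\sub A.
\]
Given $n$ and $R$, only the rows up to $n$ need to be checked for membership
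in $\Ng_\Omega$. So $\JJ_\Omega$ has a $\Sigma^0_5$ index set, and Fact
\ref{Harr} defines it in $\EE^*$ by a fixed $\Sigma_2$-formula.

The tests are the sets $B\cap A\in\JJ_\ES$ with $B$ computable. They are
$\Sigma_2$-definable and closed under joins and differences, and
$\JJ_\Omega$ agrees with $\Ng_\Omega$ below them. Condition (A1) follows
from (\ref{row}), and (A2) holds with $t_n=H_{k_n}\cap A$. A test $d$ is the
union of a computable set and finitely many sets $d\cap H_{k_n}$. So, by
(\ref{row}), $\rho(d)\ne\ES$ iff $d$ is not complemented, which is a $\Pi_1$
condition. All these notions are invariant under finite differences, so they
give the required arrays in $\EE^*$. \eop

\end{document}
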